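\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Remark}[Lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\dist}{dist}

\title{The full spectrum and the sharp rate of metastable attraction for the periodic viscous Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A family of solutions is called metastable if its neighbors approach it much faster than its own members evolve. For the periodic Burgers equation with viscosity $\nu$, McQuighan and Wayne proposed Whitham's sawtooth solutions as such a family. They showed that the first four nonzero eigenvalues of the linearization at time $t$ are exponentially close to $-n/t$ when $\nu t$ is small, and they left open the attraction rate $t^{-3}$ which this suggests. In this work we describe the whole spectrum. We find the exact leading term of $\lambda_n+n/t$, uniformly up to the optimal threshold $n\approx\pi^2/4\nu t$, and we treat the transition at the threshold and the eigenvalues beyond it. We then prove that nonlinear solutions approach the family at the rate $(t^{-1}+\nu)^3e^{-4\nu t}$ in the maximum norm, uniformly in $\nu$. This rate is sharp, and we characterize the $C^2$ initial data, of any size, for which it holds.
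\end{abstract}

\section{Introduction}

For many dissipative equations the final state says little about what is observed, because it is reached only after a very long time. One sees instead a slowly evolving family of solutions which attracts its neighbors quickly. To show that such a family is ``metastable'' one must compare the rate of attraction with the rate of motion along the family, uniformly in the small parameter of the problem.

Weakly viscous fluids supply important examples. Beck and Wayne \cite{BW13} studied the bar states of the two-dimensional Navier--Stokes equation through an approximation of the linearized operator. For the Burgers equation on the line, Kim and Tzavaras \cite{KT} identified the diffusive N-waves as the metastable states, and Beck and Wayne \cite{BW09} explained their role with invariant manifolds.

In \cite{MW}, McQuighan and Wayne considered the periodic Burgers equation and linearized it about the viscous sawtooth waves of \cite[\S4.6]{Wh}. For $\eps=\sqrt{2\nu t}$ small and $n\le4$, they proved that $\lambda_n=-n/t$ up to a power of $\eps$ times $e^{-1/\eps^2}$. For the higher eigenvalues their theorem gives only $\lambda_n\le\lambda_4$. The first two decaying modes can be removed by shifts in space and time, so they predicted that solutions approach the family like $t^{-3}$. They left the proof as an open problem. We know of no later work which improves their theorem or settles this problem.

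The goal of this work is to do both. We show that $-n/t$ approximates the first $\pi^2/2\eps^2$ eigenvalues, apart from a transition window containing of order $\eps^{-2/3}$ of them, and we compute the error. For fixed $n$ its exponential factor is $e^{-\pi^2/\eps^2}$, and its sign and algebraic order depend on the parity of $n$. We also obtain bounds for all $n$ with no restriction on $\eps$. For the nonlinear equation we prove the predicted rate for small perturbations and for generic large data, together with a matching lower bound.

Technically, we avoid the matched expansions of \cite{MW} by factoring the operator and exchanging the factors, a classical device of Darboux \cite{Cr}. The shock layer then becomes a bounded perturbation of a confined harmonic oscillator. We treat it by the variable phase method \cite{Ca} and Olver's expansions of Weber functions \cite{Ol}. Unlike the program proposed in \cite{MW}, our nonlinear argument uses the Cole--Hopf transformation.

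Several related results should be mentioned. The exponentially small shift of low eigenvalues under Dirichlet confinement was computed for single wells by Gannot \cite{Ga}. An Airy transition for a confined singular oscillator was studied by Helffer, Kachmar and Nicoleau \cite{HKN}. In our problem the shock layer contributes as much as the confinement, and for fixed even $n$ the two contributions cancel to leading order. Convergence of periodic inviscid solutions to a sawtooth goes back to Lax \cite{La}. The idea of choosing space and time shifts by matching moments of the Cole--Hopf function was used on the line by Miller and Bernoff \cite{MB}. We match a Fourier coefficient instead.

\section{Set-up and statement of main results}

We consider
\begin{equation}\label{B}
u_t=\nu u_{xx}-uu_x,\qquad u(x+2\pi,t)=u(x,t).
\end{equation}
The mean is conserved and can be removed by a Galilean transformation, so we take it to be zero. The letters $C,c$ denote positive constants which may change from line to line.

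\subsection{Family of metastable solutions}

Let
\[
\psi^W(x,t)=\frac1{\sqrt{4\pi\nu t}}\sum_{j\in\Z}e^{-(x-\pi-2\pi j)^2/4\nu t},\qquad W_0=-2\nu\frac{\psi^W_x}{\psi^W}.
\]
The family consists of the profiles $W_0(\cdot-X,T)$, and the distance of a solution from it is
\[
\dist_p(t)=\inf_{X\in\R,\ T>0}\|u(\cdot,t)-W_0(\cdot-X,T)\|_{L^p(-\pi,\pi)}.
\]
The linearized operator is
\[
\mathcal L\varphi=\nu\varphi_{xx}-(W_0(\cdot,t)\varphi)_x,\qquad \mathcal L:H^2_{per}\to L^2_{per}.
\]
It is conjugate to a self-adjoint periodic Schr\"odinger operator \cite[\S3]{MW}, and its eigenvalues are $0=\lambda_0>\lambda_1\ge\lambda_2>\lambda_3\ge\cdots$. We write
\[
\eps=\sqrt{2\nu t},\qquad a=\pi/\eps,\qquad E_n=-t\lambda_n .
\]

\subsection{Parameters via the Cole--Hopf transformation}

A solution of \eqref{B} has the form $u=-2\nu\psi_x/\psi$, where $\psi>0$ is periodic, has unit integral, and solves $\psi_t=\nu\psi_{xx}$ \cite{Ho}. Put $\widehat\psi_j(t)=\int_{-\pi}^\pi\psi e^{ijx}dx$. If $\widehat\psi_1\ne0$, we define
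\begin{equation}\label{star}
\widehat\psi_1(t)=-e^{ix_*-\nu(t+\tau_*)},\qquad W_*(x,t)=W_0(x-x_*,t+\tau_*).
\end{equation}
The numbers $x_*$ (modulo $2\pi$) and $\tau_*$ are independent of $t$, so they can be read off from the initial data.

\subsection{Statement of the main results}

Let $h_n(\xi)=(2^nn!\sqrt\pi)^{-1/2}H_n(\xi)e^{-\xi^2/2}$ be the normalized Hermite functions, and put
\[
\Theta(\sigma)=\int_0^\infty2ye^{-y^2-2\sigma y}dy,\qquad
\vartheta_n(z)=\begin{cases}\arg(\Bi(z)+i\Ai(z)),&n\text{ odd},\\ \arg(\Bi'(z)+i\Ai'(z)),&n\text{ even}.\end{cases}
\]
The arguments are taken continuous, with limit zero at $z=+\infty$.

\begin{Theorem}\label{T1}
The following statements hold with absolute constants.
\begin{enumerate}
\item[(i)] For all $\nu,t>0$, we have $E_n>n$ for odd $n$ and $E_n>n-\frac12$ for even $n$.
\item[(ii)] There is $\delta_0>0$ with the following property. Let $n\ge1$ and $2n+1<a^2$, and put $\kappa=\sqrt{a^2-2n-1}$ and $\delta=a/\kappa^3$. If $\delta\le\delta_0$, then $\lambda_n$ is simple and
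\begin{equation}\label{main}
E_n=n+2\kappa\,h_n(a)^2\big[\Theta(n/a)-(-1)^n\big]\big(1+O(\delta+\eps)\big).
\end{equation}
\item[(iii)] If $a\to\infty$ and $(a^2-2n)/(2a)^{2/3}\to z\in\R$, then $E_n=n+\frac2\pi\vartheta_n(z)+o(1)$.
\item[(iv)] Let $2E_n^0+1$ be the ordered periodic eigenvalues of $-\partial_\xi^2+\xi^2$ on $[-a,a]$. For $a\ge1$ and all $n\ge0$,
\[
0\le E_n-E_n^0\le C\eps^{2/3},\qquad \frac2\pi\int_0^a(2E_n+1-\xi^2)_+^{1/2}\,d\xi=n+O(1).
\]
\end{enumerate}
\end{Theorem}

Since $\Theta(\sigma)=1-\sqrt\pi\sigma+O(\sigma^2)$, formula \eqref{main} gives, for each fixed $n\ge1$,
\[
\lambda_n=-\frac nt+\frac{e^{-\pi^2/\eps^2}}t\big(1+O_n(\eps)\big)\times
\begin{cases}-\dfrac{2^{n+2}}{n!\sqrt\pi}\Big(\dfrac\pi\eps\Big)^{2n+1},&n\text{ odd},\\[2ex]
\dfrac{2^{n+1}}{(n-1)!}\Big(\dfrac\pi\eps\Big)^{2n},&n\text{ even}.\end{cases}
\]
The range in (ii) is $n\le a^2/2-Ca^{2/3}$, and (iii) shows that it is optimal. For example, at $z=0$ the difference $E_n-n$ tends to $\frac13$ for odd $n$ and to $-\frac13$ for even $n$.

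The next two theorems concern the nonlinear equation and the rate
\[
D(t)=(t^{-1}+\nu)^3e^{-4\nu t}.
\]
That $W_*$ is well defined is part of their conclusions.

\begin{Theorem}\label{T2}
There are absolute constants $\gamma_0,C>0$ such that the following holds. Let $0<\nu t_0\le1$ and $u(\cdot,t_0)=W_0(\cdot-x_0,t_0)+v_0$, where $v_0\in C^2_{per}$ has mean zero and $t_0\|v_0''\|_\infty\le\gamma_0$. Then for all $t\ge t_0$,
\[
\dist_\infty(t)+\|u(\cdot,t)-W_*(\cdot,t)\|_{L^1}\le C\|v_0''\|_\infty\,t_0^3D(t).
\]
\end{Theorem}

We call a mean-zero function $u_0\in C^2_{per}$ \emph{nondegenerate} if its primitive attains its minimum at exactly one point $y_0$ per period, and $u_0'(y_0)>0$. This condition is open and dense.

\begin{Theorem}\label{T3}
Let $u(\cdot,0)=u_0\in C^2_{per}$ be independent of $\nu$, of mean zero, and not identically zero.
\begin{enumerate}
\item[(i)] If $u_0$ is nondegenerate, there are $\nu_0,t_1,C>0$, depending only on $u_0$, such that
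\[
\dist_\infty(t)+\|u(\cdot,t)-W_*(\cdot,t)\|_{L^1}\le CD(t)\qquad(0<\nu\le\nu_0,\ t\ge t_1).
\]
\item[(ii)] If also $u_0''(y_0)\ne0$, the constants can be chosen so that $\dist_1(t)\ge D(t)/C$ in the same range.
\item[(iii)] Conversely, if $\dist_1(t)\le Ct^{-3}$ for all $0<\nu\le\nu_0$ and $t\ge t_1$, with some $\nu_0,t_1,C>0$, then $u_0$ is nondegenerate.
\end{enumerate}
\end{Theorem}

\subsection{Justification of metastability}

The size of $W_0(\cdot,t)$ is of order $(t^{-1}+\nu)e^{-\nu t}$. Thus, until the viscous time $1/\nu$, the family decays like $t^{-1}$ and the distance from it like $t^{-3}$. Afterwards the two rates are $e^{-\nu t}$ and $e^{-4\nu t}$. In particular, Theorem~\ref{T2} gives the rate of approach in $L^2$ predicted in \cite[\S2.5]{MW}.

Two distinct solutions in the family differ by order $e^{-\nu t}$ as $t\to\infty$, so \eqref{star} is the only possible choice of $W_*$. We compare with this fixed solution in $L^1$ because the proof locates the shock only within $O(t^{-2})$ of $x_*$, which can exceed the shock width $\nu t$.

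\section{Eigenvalue problem}\label{S3}

In this section we reduce Theorem~\ref{T1} to three propositions.

Write $\mathcal L=AB$, where $A=\partial_x$ and $B\varphi=\nu(\psi^W)^{-2}\partial_x((\psi^W)^2\varphi)$. For $\lambda\neq0$, the operators $A$ and $B$ map the $\lambda$-eigenspaces of $BA$ and $AB$ injectively into each other. Both kernels are one-dimensional. Hence $\mathcal L$ has the same eigenvalues, with multiplicity, as
\[
\psi^WBA(\psi^W)^{-1}=\nu\big(\partial_x^2-\psi^W_{xx}/\psi^W\big).
\]
In the variable $\xi=(x-\pi)/\eps$, this says that the numbers $2E_n$ are the periodic eigenvalues on $[-a,a]$ of
\begin{equation}\label{H}
\mathcal H=-\partial_\xi^2+\xi^2-1+q,\qquad
q=\frac{\sum_j2d_je^{-d_j}}{\sum_je^{-d_j}},\qquad d_j=2aj(aj-\xi)\ge0 .
\end{equation}
The function $q$ is even and positive. For $\xi=a-y\in[0,a]$ we have $d_0=0$, $d_1=2ay$, and $d_j\ge2a^2|j|$ otherwise. Therefore, for $a\ge1$,
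\begin{equation}\label{q}
q\le Ce^{-ay},\qquad |q-4aye^{-2ay}|\le Ce^{-3ay}+Ce^{-3a^2/2}.
\end{equation}

By parity, the periodic problem splits into the Neumann and Dirichlet problems on $[0,a]$. Let $2\widehat E_0<2\widehat E_2<\cdots$ be the Neumann eigenvalues and $2\widehat E_1<2\widehat E_3<\cdots$ the Dirichlet eigenvalues. Define $\mu_n$ in the same way as $\widehat E_n$, with $q$ replaced by zero. The eigenfunctions for $\widehat E_{2m-1}$ and $\widehat E_{2m}$ have $2m$ zeros per period, so the oscillation theorem \cite[Theorems 2.1, 2.14]{MaW} gives
\begin{equation}\label{pair}
\{E_{2m-1},E_{2m}\}=\{\widehat E_{2m-1},\widehat E_{2m}\}.
\end{equation}

\begin{Proposition}\label{P1}
For all $a>0$ we have $\widehat E_n>\mu_n$. Moreover, $\mu_n>n$ for odd $n$ and $\mu_n\ge n-\frac12$ for even $n$.
\end{Proposition}

\begin{Proposition}\label{P2}
Let $n\ge0$ and $\delta\le\delta_0$, in the notation of Theorem~\ref{T1}(ii). Put $\omega=2\kappa h_n(a)^2$ and $\sigma=n/a$. Then $|\widehat E_n-n|<\frac14$ and
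\[
\widehat E_n-n=\omega\big[\Theta(\sigma)-(-1)^n+O\big(\delta+a^{-1}\min(\sigma,1)\big)\big].
\]
\end{Proposition}

For $E>-\frac12$, let $z_E(\xi)$, $\xi\ge0$, be the increasing solution of $z(z')^2=\xi^2-2E-1$ which vanishes at $\sqrt{2E+1}$.

\begin{Proposition}\label{P3}
For $a\ge1$ and all $n$ we have $\widehat E_n-\mu_n\le Ca^{-2/3}$. As $n\to\infty$, uniformly in $a$,
\begin{equation}\label{BS}
\mu_n=n+\tfrac2\pi\vartheta_n\big(z_{\mu_n}(a)\big)+o(1).
\end{equation}
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{T1}]
Part (i) follows from Proposition~\ref{P1} and \eqref{pair}.

In (ii), Proposition~\ref{P2} applies to all indices $j\le n$, while $\widehat E_j>n+\frac12$ for $j>n$. So $E_n=\widehat E_n$, and this eigenvalue is simple. Next, $|\Theta(\sigma)-(-1)^n|\ge1-\Theta(\sigma)\ge c\min(\sigma,1)$. If $1\le n\le a$, then $\delta\le2a^{-2}\le2\sigma/a$. Thus in all cases the error in Proposition~\ref{P2} is a relative error $O(\delta+a^{-1})$.

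The first statement of (iv) follows from $0<\widehat E_n-\mu_n\le Ca^{-2/3}$ by ordering both sequences. For the second, write $z_-=\max(-z,0)$ and put
\[
N(E)=\frac2\pi\int_0^a(2E+1-\xi^2)_+^{1/2}d\xi=E+\frac12-\frac4{3\pi}\big(z_E(a)\big)_-^{3/2}.
\]
Since $\vartheta_n(z)=\frac23z_-^{3/2}+O(1)$, equation \eqref{BS} gives $N(\mu_n)=n+O(1)$ for large $n$, and then for all $n$ by monotonicity. Also
\[
N'(E)=\tfrac2\pi\arcsin\min\big(1,a/\sqrt{2E+1}\big)\in(0,1].
\]
Hence $N(\widehat E_n)=n+O(1)$, and \eqref{pair} completes (iv).

In (iii) we have $z_E(a)\to z$ whenever $E=n+O(1)$. In particular $N(n)=n+O(1)=N(\mu_n)+O(1)$. Since $N$ is increasing and $N'\ge\frac13$ for $2E+1\le4a^2$, it follows that $\mu_n=n+O(1)$. Proposition~\ref{P3} now gives the stated limit for $\widehat E_n$, and likewise for $\widehat E_{n\pm1}$.

It remains to check their order. The function $\Ai^2+\Bi^2$ has positive derivative \cite[9.11.4]{DLMF}, so $(\Bi'+i\Ai')/(\Bi+i\Ai)$ has positive real part. Thus $|\vartheta_0-\vartheta_1|<\pi/2$, and eventually $\widehat E_{n-1}<\widehat E_n<\widehat E_{n+1}$. By \eqref{pair}, $E_n=\widehat E_n$.
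\end{proof}

\begin{Remark}\label{third}
The derivative $\vartheta_0'(z)$ has the sign of $z$, so $\vartheta_0\ge\vartheta_0(0)=-\pi/6$. Using \eqref{BS} for large $n$ and (ii) for bounded $n$, together with (iii) at $z=0$, we find that $\inf_n(E_n-n)\to-\frac13$ as $\eps\to0$.
\end{Remark}

\subsection{Overview and formal asymptotics}

The following formal picture explains \eqref{main}. The boundary condition at $\xi=a$ reflects the tail of $h_n$, which shifts $E$ by $-(-1)^n\omega$. The potential $q$ adds the first order shift $\int_0^aq\,h_n^2$. For $n\ll a^2$,
\[
h_n(a-y)^2\approx h_n(a)^2e^{2ay-y^2-2ny/a}.
\]
The factor $e^{2ay}$ cancels the decay of $q\approx4aye^{-2ay}$, so the second shift is about $\omega\Theta(n/a)$. For even $n\ll a$ the two shifts nearly cancel, which is why Proposition~\ref{P2} needs its precise error term.

\section{Rigorous analysis of the eigenvalue problem}

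\subsection{Bounds for all parameter values}

\begin{proof}[Proof of Proposition~\ref{P1}]
Since $q>0$, we have $\widehat E_n>\mu_n$. For odd $n$, Dirichlet domain monotonicity gives $\mu_n>n$. Clearly $\mu_0>-\frac12$.

Let $n=2m\ge2$, $b=\sqrt{2\mu_n+1}$ and $K=b^2-\xi^2$. The Neumann eigenfunction solves $f''+Kf=0$ and has $m$ zeros in $(0,a)$. If $a>b$, then $ff'$ increases strictly on $[b,a]$ and vanishes at $a$. In that case all zeros of $f$ lie below $b$, and $f'$ vanishes between the last of them and $b$. So in all cases $f'$ has at least $m+1$ zeros in $[0,\min(a,b)]$.

Put $\tau=\int_0^\xi\sqrt K$, $g=K^{-1/4}$ and $F=gf'$. Then
\[
F_{\tau\tau}+(1-g_{\tau\tau}/g)F=0 .
\]
Here $g_\tau=\frac12\xi K^{-7/4}$ is increasing, so by Sturm comparison the zeros of $F$ are at least $\pi$ apart in $\tau$. This includes a possible zero of $f'$ at $b$, where $F$ and $F_\tau$ both tend to zero. Hence $m\pi\le\int_0^b\sqrt K=\pi b^2/4$, that is, $\mu_n\ge n-\frac12$.
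\end{proof}

\subsection{Slow variables}

We first record the facts about the Weber functions $U,V$ that we use \cite[\S\S12.2, 12.7, 12.9, 12.10(vii)]{DLMF}. For $E>-\frac12$ put
\[
Z_E(\xi)=\frac{\Gamma(E+1)V(-E-\frac12,\sqrt2\xi)+iU(-E-\frac12,\sqrt2\xi)}{\pi^{1/4}\Gamma(E+1)^{1/2}}.
\]
This function solves $Z''=(\xi^2-2E-1)Z$. The Wronskian of $\operatorname{Im}Z_E$ and $\operatorname{Re}Z_E$ is $2/\pi$, and
\begin{equation}\label{refl}
\operatorname{Im}Z_n=h_n,\qquad Z_E(-\xi)=-e^{i\pi E}\overline{Z_E(\xi)}.
\end{equation}
The arguments of $Z_E$ and $Z_E'$ have continuous branches which tend to zero as $\xi\to\infty$, locally uniformly in $E$. Olver's expansions \cite{Ol} give, as $E\to\infty$, uniformly in $\xi\ge0$,
\begin{equation}\label{Olver}
Z_E=\sqrt{2/z_E'}\,(\Bi+i\Ai)(z_E)\,(1+o(1)),\qquad
Z_E'=\sqrt{2z_E'}\,(\Bi'+i\Ai')(z_E)\,(1+o(1)).
\end{equation}

Until the end of Section~\ref{Sglue} we assume the hypotheses of Proposition~\ref{P2}, with $\delta_0$ small. Put
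\[
b=\sqrt{2n+1},\quad L=a-b,\quad k(\xi)=\sqrt{\xi^2-b^2},\quad P=h_n,\quad Q=\tfrac\pi2\operatorname{Re}Z_n,
\]
so that $PQ'-P'Q=1$. We shall use the elementary inequalities
\begin{equation}\label{elem}
a^{-2}\le(a\kappa)^{-1}\le\delta,\qquad \kappa L\ge\frac1{2\delta},\qquad aL\ge\tfrac12a^{2/3},\qquad \frac ab\le C\delta^{-1/2}.
\end{equation}
The middle two follow from $L\ge\kappa^2/2a$. The last holds because $b\le a/2$ implies $\delta\le2a^{-2}$. In particular $a$ is large, and $e^{-aL/2}$ decays faster than any power of $1/a$.

On $[b,\infty)$ the product $PP'$ increases strictly to zero, so $P>0$ and $P'<0$ there. From \eqref{Olver}, $z_n'(b)=(2b)^{1/3}$, and the bound $\Ai^2+\Bi^2\le C|z|^{-1/2}$ for $z<0$, we obtain
\begin{equation}\label{turn}
\int_0^bQ^2\le C,\qquad P(b)^2\le Cb^{-1/3},\qquad |Q(b)|\le CP(b).
\end{equation}
This holds for large $n$, and hence for all $n$ after enlarging $C$.

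\begin{Lemma}\label{L1}
We have $\omega\le C\delta^2$, $2\int_0^aP^2=1+O(\delta)$, and
\begin{equation}\label{ratio}
\frac{P(a)}{Q(a)}=\omega(1+O(\delta)),\qquad \frac{P'(a)}{Q'(a)}=-\omega(1+O(\delta)).
\end{equation}
The function $R=\omega|PQ|+\omega^2Q^2$ satisfies $\int_0^aR\le C\omega\delta^{-1/2}$. On $[a-L/2,a]$ it satisfies $R\le C\omega(P^2+1/\kappa)$.
\end{Lemma}

\begin{proof}
Let $p=-P'/P$ on $(b,\infty)$. The identity $P'^2-k^2P^2=\int_\xi^\infty2sP(s)^2ds$ shows that $p\ge k$. Hence $2sP^2\le-(s/k(s))(P^2)'$. Since $s/k(s)$ decreases, the integral is at most $\xi P^2/k$. Thus
\begin{equation}\label{p}
k\le p\le k+\xi/(2k^2),\qquad p'=p^2-k^2\ge0 .
\end{equation}
Now $\int_b^ak\ge\int_b^a\xi k/a=1/(3\delta)$. So \eqref{turn} and \eqref{elem} give
\[
\omega\le C\kappa b^{-1/3}e^{-2/(3\delta)}\le C\delta^{-1/2}e^{-2/(3\delta)}\le C\delta^2 .
\]
Also $\int_a^\infty P^2\le P(a)^2/2\kappa\le\omega$, which gives the second assertion.

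On $[b,a]$ we have $Q=P(I+O(1))$, where $I(\xi)=\int_b^\xi P^{-2}$ and
\[
P(\xi)^2I(\xi)=\int_0^{\xi-b}\exp\Big(-2\int_{\xi-y}^\xi p\Big)dy .
\]
Since $k$ is concave and $k(b)=0$,
\[
2\int_{\xi-y}^\xi p\ge k(\xi)\Big(2y-\frac{y^2}{\xi-b}\Big)\ge k(\xi)y .
\]
Hence $P^2I\le1/k$. At $\xi=a$, using also \eqref{p},
\[
\int_0^Le^{-(2+\delta)\kappa y}dy\le P(a)^2I(a)\le\int_0^\infty\Big(e^{-2\kappa y}+\frac{\kappa y^2}Le^{-\kappa y}\Big)dy .
\]
By \eqref{elem}, $\omega I(a)=1+O(\delta)$. This proves the first formula in \eqref{ratio}. The second follows from $Q'/P'=Q/P-1/(pP^2)$ and \eqref{p}.

Since $I$ increases, $\omega|Q|\le CP$ on $[b,a]$, and so $R\le C\omega(P^2+1/k)$ there. The remaining claims follow from \eqref{turn}, from $\int_b^ak^{-1}=\operatorname{arccosh}(a/b)\le C\delta^{-1/2}$, and from $k\ge\kappa/2$ on $[a-L/2,a]$.
\end{proof}

\subsection{The shock layer}

\begin{Lemma}\label{L2}
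We have
\[
J:=\int_0^aqP^2=\omega\big[\Theta(\sigma)+O\big(\delta+a^{-1}\min(\sigma,1)\big)\big],\qquad \int_0^aqR\le C\omega\delta .
\]
\end{Lemma}

\begin{proof}
Write $P(a-y)^2=P(a)^2e^{2ay-y^2}\rho(y)$, where $\rho(y)=H_n(a-y)^2/H_n(a)^2$. The zeros $\xi_j$ of $H_n$ are symmetric and lie in $(-b,b)$. So for $\xi>b$,
\begin{equation}\label{Herm}
\frac n\xi\le\frac{H_n'}{H_n}=\sum_j\frac\xi{\xi^2-\xi_j^2}\le\frac{n\xi}{k^2}.
\end{equation}
Thus $\rho\le e^{-2\sigma y}$ on $[0,L]$. The function $2nH_n^2+H_n'^2$ has derivative $4\xi H_n'^2$, and $0\le H_n'(b)\le bH_n(b)$. Hence $H_n^2\le3H_n(b)^2$ on $[0,b]$, and $\rho\le3e^{-2\sigma L}$ on $[L,a]$. Since $L+2\sigma=a-b+(b^2-1)/a\ge a/2$, we get $\int_L^a2ye^{-y^2}\rho\,dy\le3e^{-aL/2}$. Now \eqref{q} and \eqref{elem} give
\[
\frac J\omega=\frac a\kappa\int_0^L2ye^{-y^2}\rho(y)\,dy+O(\delta).
\]
The integral is at most $\Theta(\sigma)\le\min(1,\sigma^{-2})$.

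If $b\ge a/2$, then $\sigma\ge ca$, and both $J/\omega$ and $\Theta(\sigma)$ are $O(\delta)$.

If $b<a/2$, then $a/\kappa=1+O(\delta+\sigma/a)$, and the range $y\ge a/4$ contributes $O(e^{-a^2/16})$. For $y\le a/4$, \eqref{Herm} gives $0\le(H_n'/H_n)(a-y)-\sigma\le C\sigma(y+\sigma)/a$. Therefore
\[
0\le e^{-2\sigma y}-\rho(y)\le Ca^{-1}\sigma y(y+\sigma)e^{-2\sigma y}.
\]
Integration against $2ye^{-y^2}$ gives $O(a^{-1}\min(\sigma,1))$. This proves the formula for $J$.

Finally, we split the integral of $qR$ at $a-L/2$. By \eqref{q} and Lemma~\ref{L1},
\[
\int_0^aqR\le C\omega\big(e^{-aL/2}\delta^{-1/2}+J+(a\kappa)^{-1}\big)\le C\omega\delta.\qedhere
\]
\end{proof}

\subsection{Gluing}\label{Sglue}

\begin{proof}[Proof of Proposition~\ref{P2}]
For $|\eta|\le3\omega$, solve
\[
S'=(2\eta-q)(P-SQ)^2,\qquad S(0)=0 .
\]
As long as $|S|\le5\omega$, we have $(P-SQ)^2=P^2+O(R)$. Lemmas~\ref{L1} and~\ref{L2} then give
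\[
S(\xi)=\int_0^\xi(2\eta-q)P^2+O(\omega\delta).
\]
Since $J\le1.1\,\omega$ for small $\delta_0$, this implies $|S|<5\omega$. So $S$ exists on $[0,a]$, depends continuously on $\eta$, and satisfies $S(a)=\eta-J+O(\omega\delta)$.

By \eqref{ratio} and the intermediate value theorem, we can choose $\eta$ so that $S(a)=P(a)/Q(a)$ if $n$ is odd, and $S(a)=P'(a)/Q'(a)$ if $n$ is even. Then
\[
\eta=J-(-1)^n\omega+O(\omega\delta).
\]
Put $g=\exp\int_0^\xi(2\eta-q)(P-SQ)Q$ and $f=g\,(P-SQ)$. Differentiation gives $f'=g\,(P'-SQ')$ and $\mathcal Hf=2(n+\eta)f$. Thus $f$ is a Dirichlet eigenfunction for odd $n$ and a Neumann eigenfunction for even $n$. We take $\delta_0$ so small that $3\omega<\frac14$.

It remains to identify the index. The construction applies to every $j\le n$ and produces some $\widehat E_i$ within $\frac14$ of $j$, with $i\equiv j\pmod2$. Proposition~\ref{P1} forces $i\le j$, and induction on $j$ gives $i=j$. Hence $\widehat E_n=n+\eta$.
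\end{proof}

\subsection{The threshold and beyond}

\begin{proof}[Proof of Proposition~\ref{P3}]
Replace $q$ by $\theta q$, $0\le\theta\le1$, and let $f$ be the corresponding eigenfunction, normalized in $L^2(0,a)$. The $\theta$-derivative of its eigenvalue is $\int_0^aqf^2\le Ca^{-1}\|f\|_\infty^2$. So for the first claim it suffices to show that $\|f\|_\infty^2\le Ca^{1/3}$.

Extend $f$ by parity and periodicity, fix $\xi_0$, and put $F(s)=f(\xi_0+a^{-1/3}s)$. The periodic potential varies by at most $Ca^{2/3}$ for $|s|\le1$. Hence $F''-\zeta^2F=O(1)F$ there, for a constant $\zeta$ with $\operatorname{Re}\zeta\ge0$ and $|\zeta|\ge1$. Test this equation against $\chi(s)e^{-\zeta|s|}/2\zeta$, where $\chi$ is a fixed cutoff equal to one near zero. This gives $|F(0)|\le C\|F\|_{L^2(-1,1)}\le Ca^{1/6}$, as required.

By \eqref{refl}, the function $\operatorname{Im}(e^{-i\pi(E-n)/2}Z_E)$ has parity $(-1)^n$. For odd $n$ the boundary condition therefore reads
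\[
\mu_n-n-\tfrac2\pi\arg Z_{\mu_n}(a)\in2\Z .
\]
For even $n$ the same holds with $Z'$ in place of $Z$. The left side is continuous in $a$. It tends to zero as $a\to\infty$, because $\mu_n\to n$ by the first claim and Proposition~\ref{P2}. So it vanishes identically. Since $\mu_n\ge n-\frac12$, \eqref{BS} follows from \eqref{Olver}.
\end{proof}

\section{Nonlinear problem}

In this section we prove Theorems~\ref{T2} and~\ref{T3}. We represent $u$ by a solution on the line whose curvature decays like $t^{-3}$, and we show that returning to the circle costs no negative power of $\nu$. Auxiliary notation is independent of the previous section.

\subsection{Periodization}

For a function $r$ on the line, define
\[
\mathcal Pr=-2\nu\,\partial_x\log\sum_{j\in\Z}\Psi(x-2\pi j),\qquad \Psi=\exp\Big(-\frac1{2\nu}\int^xr\Big).
\]
Then $w(x,T):=W_0(x+\pi,T)$ equals $\mathcal P(x/T)$. It is odd, and it is nonnegative on $[0,\pi]$ by Jacobi's product formula for the theta function.

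\begin{Lemma}\label{per}
There are absolute constants $\eta_0,C,c>0$ with the following property. Let $0<s=\nu T\le2$, and let $f$ be continuous with
\[
\int_{-\pi}^\pi f=0,\qquad |f(x)|\le\min\{m(1+x^2),\ \eta_0(1+|x|)/T\}.
\]
Then $u=\mathcal P(x/T+f)$ satisfies $\|u-w(\cdot,T)\|_\infty\le Cm$. On $[-2,2]$ it satisfies $|u-w(\cdot,T)-f|\le Cme^{-c/s}$.
\end{Lemma}

\begin{proof}
By reflection we may take $x\in[0,\pi]$. Put
\[
x_j=x-2\pi j,\qquad \Delta_j=x_j^2-x^2,\qquad g_j=\int_x^{x_j}f .
\]
Then $\Delta_1=4\pi(\pi-x)$, and $\Delta_j\ge2\pi^2j^2$ for $j\ne1$. The mean-zero condition gives $|g_1|\le2(\pi-x)\max_{[-2\pi,2\pi]}|f|$. Hence, for every $j$,
\begin{equation}\label{gj}
|g_j|\le C\Delta_j\min\{m|j|,\eta_0/T\}.
\end{equation}

For $0\le\theta\le1$ let $u_\theta=\mathcal P(x/T+\theta f)$. Then $u_\theta=\sum_jp_jr_j$, where $r_j=x_j/T+\theta f(x_j)$ and the probabilities $p_j$ are proportional to $\exp(-\Delta_j/4s-\theta g_j/2\nu)$. For small $\eta_0$, \eqref{gj} gives $p_j\le p_j/p_0\le e^{-\Delta_j/8s}$. It follows that $|r_j-u_\theta|\le C(1+|j|)/T$. Now
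\[
\partial_\theta u_\theta=\sum_jp_jf(x_j)-\frac1{2\nu}\sum_jp_j(r_j-u_\theta)g_j .
\]
The first term is $O(m)$. The second is at most $Cm\sum_jj^2(\Delta_j/s)e^{-\Delta_j/8s}\le Cm$ in modulus. If $x\le2$, then $\Delta_j\ge cj^2$ for all $j$, and so $\partial_\theta u_\theta=f(x)+O(me^{-c/s})$. Integration in $\theta$ completes the proof.
\end{proof}

For $f=0$, the same representation gives $Tw_x=1-\operatorname{Var}_p(x_j)/2s$. Hence $w_x\le1/T$ for all $T$, and
\begin{equation}\label{wx}
\|w_x(\cdot,T)\|_{L^1}\le4\pi/T,\qquad Tw_x=1+O(e^{-c/s})\ \text{ on }[-2,2]\text{ if }s\le2 .
\end{equation}
Taking $f=x(1/T'-1/T)$ in the lemma, we also get
\begin{equation}\label{wt}
\|w(\cdot,T')-w(\cdot,T)\|_\infty\le\frac{C|T-T'|}{TT'}\qquad(\nu T\le2,\ |T-T'|\le\eta_0T').
\end{equation}

\subsection{Attraction to the family}

We use the classical projective symmetry of the Burgers equation. Direct substitution shows that
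\begin{equation}\label{r}
r(x,t)=\frac{x-\Lambda(x/t,1/t)}t
\end{equation}
solves the Burgers equation on the line exactly when $\Lambda(\alpha,\beta)$ solves
\begin{equation}\label{Lam}
\Lambda_\beta+\Lambda\Lambda_\alpha+\nu\Lambda_{\alpha\alpha}=0 .
\end{equation}

\begin{Proposition}\label{att}
Given $0<\ell\le1$ and $M_0>0$, there are $K_0,C$ such that the following holds. Let $0<M\le M_0$, $t_1=\max(1/\ell,K_0M)$ and $\nu t_1\le1$. Let $\Lambda$ solve \eqref{Lam} on $\R\times[0,\ell]$, with $|\Lambda|\le M$ everywhere and $|\Lambda_\alpha|,|\Lambda_{\alpha\alpha}|\le M$ for $|\alpha|\le\ell$. If $u=\mathcal Pr$ solves \eqref{B}, with $r$ given by \eqref{r}, then
\[
\dist_\infty(t)+\|u-W_*\|_{L^1}\le CMD(t)\qquad(t\ge t_1).
\]
\end{Proposition}

\begin{proof}
The constants below do not depend on $K_0\ge2/\ell$, which is chosen large at the end.

\emph{Step 1: the solution on the line.} Put $\bar x=\Lambda(0,0)$ and $\bar\tau=\Lambda_\alpha(0,0)$. Let $t_1\le t\le1/\nu$ and $T=t+\bar\tau\in[t/2,3t/2]$. We claim that
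\begin{equation}\label{ramp}
|r(\bar x+x,t)-x/T|\le CM\min\{(1+x^2)t^{-3},\ (1+|x|)t^{-2}\}.
\end{equation}
If $|x|\ge\ell t/2$, the left side is at most $2M/t+2M|x|/t^2$, which suffices. Otherwise put $\alpha=x/t$ and $F(\beta)=\Lambda(\alpha+\bar x\beta,\beta)-\bar x$ for $0\le\beta\le1/t$. By \eqref{Lam} and Taylor's formula,
\[
F'=-\Lambda_\alpha F-\nu\Lambda_{\alpha\alpha},\qquad |F(0)|\le M|\alpha|,\qquad |F(0)-\bar\tau\alpha|\le M\alpha^2 .
\]
Gronwall's inequality gives $|F(1/t)-F(0)|\le CM(|\alpha|+\nu)/t$. Since $\nu\le1/t$,
\[
r(\bar x+x,t)=\frac{x-F(1/t)}t=\frac xt-\frac{\bar\tau x}{t^2}+O\big(M(1+x^2)t^{-3}\big).
\]
This gives the first bound in \eqref{ramp}. The second follows from it, because $|x|\le t$ and $t\ge1$.

\emph{Step 2: the position of the shock.} For $|X-\bar x|\le1$, \eqref{ramp} gives
\[
\int_{X-\pi}^{X+\pi}r\,dx=2\pi(X-\bar x)/T+O(Mt^{-3}).
\]
So the integral vanishes for some $X=X(t)=\bar x+O(Mt^{-2})$. The function
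\begin{equation}\label{f}
f(x)=r(X+x,t)-x/T
\end{equation}
has mean zero on $[-\pi,\pi]$ and obeys the bound in \eqref{ramp}. Since $M/t\le1/K_0$, Lemma~\ref{per} applies and gives
\begin{equation}\label{early}
\|u(\cdot,t)-w(\cdot-X,T)\|_\infty\le CMt^{-3}.
\end{equation}

\emph{Step 3: the limiting parameters.} At $t=1/\nu$, let $G$ be the Cole--Hopf function of $w(\cdot-X,T)$. Since $\nu T\in[\frac12,\frac32]$, it is uniformly positive and uniformly smooth in $x$, $X$ and $\nu T$. By \eqref{early}, $\log(\psi/G)$ has derivative $O(M\nu^2)$. It vanishes somewhere, because both functions have unit integral. As $M\nu^2\le1/K_0$, we get $\|\psi-G\|_{C^1}\le CM\nu^2$. Comparing first Fourier coefficients shows that \eqref{star} is well defined and
\[
x_*+\pi=\bar x+O(M\nu^2),\qquad \tau_*=\bar\tau+O(M\nu).
\]
For $t_1\le t\le1/\nu$, the estimates \eqref{early}, \eqref{wx} and \eqref{wt} now give
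\[
\|u-W_*\|_{L^1}\le CM(t^{-3}+\nu^2t^{-1}+\nu t^{-2})\le CMt^{-3}.
\]

\emph{Step 4: late times.} Let $\psi_*$ be the Cole--Hopf function of $W_*$. By Step 3, $\|\psi-\psi_*\|_{C^1}\le CM\nu^2$ at $t=1/\nu$. The difference solves the heat equation and has no Fourier modes $0,\pm1$. So its $C^1$ norm is at most $CM\nu^2e^{-4\nu t}$ for $t\ge1/\nu$. By the maximum principle, $\psi$ and $\psi_*$ stay uniformly positive and bounded in $C^1$. Hence $\|u-W_*\|_\infty\le CM\nu^3e^{-4\nu t}$ for $t\ge1/\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The scaling $u\mapsto t_0u(x,t_0t)$, $\nu\mapsto\nu t_0$ and a translation reduce the theorem to $t_0=1$ and $u(\cdot,1)=w(\cdot,1)+v_0$. Put $\gamma=\|v_0''\|_\infty$, so that $\|v_0\|_{C^2}\le C\gamma$.

Let $v(\alpha,\tau)$ solve \eqref{B} with $v(\cdot,0)=v_0$. With $\mathcal D=\partial_\tau+v\partial_\alpha-\nu\partial_\alpha^2$, we have
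\[
\mathcal Dv=0,\qquad \mathcal Dv_\alpha=-v_\alpha^2,\qquad \mathcal Dv_{\alpha\alpha}=-3v_\alpha v_{\alpha\alpha}.
\]
For small $\gamma_0$, the maximum principle gives $\|v(\cdot,\tau)\|_{C^2}\le C\gamma$ for $0\le\tau\le1$. The function $\Lambda(\alpha,\beta)=-v(\alpha,1-\beta)$ solves \eqref{Lam}.

Let $\chi$ be the Cole--Hopf function of $v$. Its Appell transform $\Psi=t^{-1/2}e^{-x^2/4\nu t}\chi(x/t,1-1/t)$ solves the heat equation, and $-2\nu\Psi_x/\Psi=r$. At $t=1$, periodicity of $\chi$ gives $\mathcal Pr=w(\cdot,1)+v_0$. Hence $u=\mathcal Pr$ for $t\ge1$. We apply Proposition~\ref{att} with $\ell=M_0=1$ and $M=C\gamma$. For small $\gamma_0$ we have $t_1=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(i)]
We may take $y_0=0$. Let $U_0(y)=\int_0^yu_0$ and
\[
\Psi(x,t)=t^{-1/2}\int_{-\pi}^\pi e^{-(x-y)^2/4\nu t-U_0(y)/2\nu}dy .
\]
Then $u=\mathcal Pr$ with $r=-2\nu\Psi_x/\Psi$. This $r$ has the form \eqref{r}, where $\Lambda(\alpha,\beta)$ is the mean of the probability density on $[-\pi,\pi]$ proportional to
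\[
e^{-\Phi/2\nu},\qquad \Phi(y)=U_0(y)-\alpha y+\beta y^2/2 .
\]
Thus $\Lambda$ is smooth, solves \eqref{Lam}, and satisfies $|\Lambda|\le\pi$. If $m_j$ are the central moments of the density, then $\Lambda_\alpha=m_2/2\nu$ and $\Lambda_{\alpha\alpha}=m_3/(2\nu)^2$.

Let $|\alpha|\le\ell$ and $0\le\beta\le\ell$, with $\ell$ small. By nondegeneracy, $\Phi$ has a unique minimizer $y_c=O(\ell)$, and $\Phi(y)-\Phi(y_c)\ge c(y-y_c)^2$. Put $A=u_0'(y_c)+\beta$, $B=u_0''(y_c)$ and $y=y_c+\sqrt{2\nu}\,Y$. For $|Y|\le\nu^{-1/12}$, Taylor's formula shows that the density is proportional to
\[
e^{-AY^2/2}\Big(1-\tfrac16\sqrt{2\nu}\,(B+o(1))Y^3\Big)
\]
as $\nu\to0$, uniformly in $\alpha,\beta,Y$. The remaining range is exponentially small. The first three moments of $Y$ are therefore
\[
-\frac{\sqrt{2\nu}B}{2A^2}+o(\sqrt\nu),\qquad \frac1A+o(1),\qquad -\frac{5\sqrt{2\nu}B}{2A^3}+o(\sqrt\nu),
\]
and each absolute moment is bounded. Consequently
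\begin{equation}\label{Lap}
\Lambda_\alpha=1/A+o(1),\qquad \Lambda_{\alpha\alpha}=-B/A^3+o(1).
\end{equation}
So Proposition~\ref{att} applies for small $\nu$, with $M=M_0$ depending only on $u_0$.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{T3}(ii)]
By \eqref{Lap}, we may decrease $\ell$ and $\nu_0$ so that $|\Lambda_{\alpha\alpha}|\ge c_0>0$ for $|\alpha|\le\ell$, $0\le\beta\le\ell$. Let $\widetilde w$ be any member of the family.

At $\alpha=\beta=0$ the density above is $\psi(\cdot,0)$, and $|m_3|\ge4c_0\nu^2$. For $j=1,2$, the number $e^{j^2\nu t-ij\bar x}\widehat\psi_j(t)$ has real part $1+O(\nu)$ and imaginary part $-j^3m_3/6+O(\nu^{5/2})$. Hence
\[
\arg\big(\widehat\psi_2/\widehat\psi_1^{\,2}\big)=-m_3+O(\nu^{5/2}).
\]
For $\widetilde w$ this argument is zero. If $\|u-\widetilde w\|_{L^1}\le c_1\nu^3e^{-4\nu t}$, the two Cole--Hopf functions have ratio $1+O(c_1\nu^2e^{-4\nu t})$, so the two arguments differ by $O(c_1\nu^2)$. This is impossible for small $c_1$ and $\nu_0$. Thus $\dist_1(t)\ge c_1\nu^3e^{-4\nu t}$, which proves the claim for $\nu t\ge s_0$, for any fixed $s_0>0$.

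Now let $\nu t\le s_0$, with $s_0$ small and $t_1$ large. Translate so that $X(t)=0$, and put $\zeta=e^{-c/s_0}$. By Lemma~\ref{per}, \eqref{wx}, \eqref{r} and \eqref{f}, on $[-2,2]$ we have
\[
u=w(\cdot,T)+f+O(\zeta t^{-3}),\qquad Tw_x=1+O(\zeta),\qquad f=O(t^{-3}),\qquad |f''|\ge c_0t^{-3}.
\]
Write $\widetilde w=w(\cdot-Y,T')$ with $|Y|\le\pi$. If $Y\ge1$, then $\widetilde w\le0$ on $[0,1]$, so $\|u-\widetilde w\|_{L^1}\ge\int_0^1u\ge c/t$. The case $Y\le-1$ is symmetric.

If $|Y|\le1$, put $g(x)=u(Y+x)+u(Y-x)$. Since $\widetilde w$ is odd about $Y$, we have $\|u-\widetilde w\|_{L^1}\ge\int_0^1|g|$. On $[0,1]$,
\[
g(x)=\frac{2Y}T(1+O(\zeta))+f(Y+x)+f(Y-x)+O(\zeta t^{-3}).
\]
We may assume that $\int_0^1|g|\le t^{-3}$, and then $Y/T=O(t^{-3})$. Test $g$ against $(x^2(1-x)^2)''$ and integrate the terms containing $f$ by parts twice. This gives $C\int_0^1|g|\ge(c_0/15-C\zeta)t^{-3}$, which proves the claim for small $s_0$.
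\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(iii)]
Let $U_0$ be the primitive of $u_0$ with minimum zero. As $\nu\to0$, a primitive of $u(\cdot,t)$ converges uniformly to Hopf's solution \cite{Ho}
\[
U(x,t)=\min_y\big[U_0(y)+(x-y)^2/2t\big].
\]
Let $\Pi_{X,T}(x)=\min_j(x-X-2\pi j)^2/2T$. A primitive of $w(\cdot-X,T)$ equals $\Pi_{X,T}+O(\nu)$, uniformly in $T$. This follows from the defining series if $\nu T\le1$, and from \eqref{wx} otherwise. Both $U(\cdot,t)$ and $\Pi_{X,T}$ have minimum zero. Taking $\nu$ small for each $t$, we therefore find $X(t),T(t)$ with
\[
\|U(\cdot,t)-\Pi_{X(t),T(t)}\|_\infty\le Ct^{-3}.
\]
The quantity $t\max U(\cdot,t)$ is positive, nondecreasing and at most $\pi^2/2$. So $T(t)$ is comparable to $t$ for large $t$.

Hopf's semigroup is a contraction in $L^\infty$, and in time $\tau$ it maps $\Pi_{X,T}$ to $\Pi_{X,T+\tau}$. Thus, for $t\le t'\le2t$,
\[
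\|\Pi_{X(t),T(t)+t'-t}-\Pi_{X(t'),T(t')}\|_\infty\le Ct^{-3}.
\]
Comparing the maxima gives $T(t')-t'=T(t)-t+O(t^{-1})$. Evaluating at $X(t)+\pi$ then gives $X(t')=X(t)+O(t^{-2})$ modulo $2\pi$. Summing over dyadic intervals, we find $y_0$ and $\tau$ such that
\[
U(\cdot,t)=\Pi_{y_0,t+\tau}+O(t^{-3}).
\]
Every zero of $U_0$ is a zero of $U(\cdot,t)$, so $y_0$ is the only minimizer of $U_0$ in a period. Finally, for fixed $h>|\tau|$,
\[
U_0(y_0+h/t)\ge U(y_0+1,t)-\frac{(1-h/t)^2}{2t}=\frac{h-\tau/2}{t^2}+O(t^{-3}).
\]
Letting $t\to\infty$ gives $u_0'(y_0)>0$.
\end{proof}

\section{Discussion}

We have described the whole spectrum of the Burgers equation linearized about Whitham's solutions. About $\pi^2/4\nu t$ eigenvalues are independent of the viscosity to leading order. This number falls to order one at $t\sim1/\nu$, which is also when the algebraic attraction in Theorems~\ref{T2} and~\ref{T3} becomes exponential. Until then the rate of attraction is exactly the one suggested by $\lambda_3\approx-3/t$.

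Two questions remain open. First, Remark~\ref{third} shows that the constant $\frac12$ in Theorem~\ref{T1}(i) cannot be lowered below $\frac13$, and that $\frac13$ is the exact value as $\eps\to0$. We have not proved that $\frac13$ works for every $\eps$. Second, Theorem~\ref{T1} uses only the formula for $W_0$, but the nonlinear results rely on the Cole--Hopf transformation. A proof without it, which \cite{MW} proposed as a step toward the Navier--Stokes equation, would need a substitute for the periodization in Lemma~\ref{per}.

\appendix
\section{Notation}
\begin{center}
\begin{tabular}{lll}
\hline
Symbol&Description&Defined in\\ \hline
$\eps,\ a,\ E_n$&$\sqrt{2\nu t}$, $\pi/\eps$, $-t\lambda_n$&Section 2.1\\
$W_*$&limiting member of the family&\eqref{star}\\
$\kappa,\ \delta$&$\sqrt{a^2-2n-1}$, $a/\kappa^3$&Theorem~\ref{T1}\\
$D(t)$&rate of attraction&Section 2.3\\
$q$&potential due to the shock layer&\eqref{H}\\
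$\widehat E_n,\ \mu_n$&levels labeled by parity, with and without $q$&Section~\ref{S3}\\
$\omega,\ \sigma$&$2\kappa h_n(a)^2$, $n/a$&Proposition~\ref{P2}\\
$\mathcal P,\ w$&periodization, centered Whitham solution&Section 5.1\\ \hline
\end{tabular}
\end{center}

\end{document}
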